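# A one-page proof of the convergence rate of Jet Extended Dynamic Mode Decomposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ishikawa, Hashimoto, Ikeda and Kawahara proved that Jet Extended Dynamic Mode Decomposition (JetEDMD) converges at the rate $R^n/\sqrt{n!}$ for the exponential and Gaussian kernels. We give a short, self-contained proof. Their estimates of inverse Gram matrices and Legendre coefficients are replaced by one use of Parseval's identity and one use of Cauchy's formula. The proof gives a smaller $R$ and no polynomial prefactor. As a supplement, we show that the same rate holds with a number of samples proportional to the size of the dictionary.

## 1. The theorem

### Setting

Let $H$ be the reproducing kernel Hilbert space (RKHS) on $\mathbb R^d$ of one of the kernels
$$k(x,y)=e^{(x-b)\cdot(y-b)/\sigma^2}\qquad\text{or}\qquad k(x,y)=e^{-|x-y|^2/2\sigma^2}.$$
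Fix $p\in\mathbb R^d$ and put
$$V_n=\operatorname{span}\{\partial_x^\alpha k(x,\cdot)|_{x=p}:|\alpha|\le n\},\qquad r_n=\dim V_n .$$
Let $\pi_n$ be the orthogonal projection of $H$ onto $V_n$. Choose an orthonormal sequence $v_1,v_2,\dots$ whose first $r_n$ terms span $V_n$ for each $n$.

Let $f:\mathbb R^d\to\mathbb R^d$ satisfy $f(p)=p$, and suppose that $v\circ f\in H$ for all $v\in\bigcup_nV_n$. The Koopman operator $C_fh=h\circ f$ has domain $\{h\in H:h\circ f\in H\}$ and need not be bounded. Fix $m\ge0$. The adjoint $C_f^*$ maps $V_m$ to itself (see §3.1). Let $\mathbf C^\star$ be the matrix of $C_f^*|_{V_m}$ in the basis $v_1,\dots,v_{r_m}$.

Given $n\ge m$ and points $x_1,\dots,x_N$, form
$$\mathbf X=\big(\overline{v_i(x_j)}\big)_{i\le r_n,\ j\le N},\qquad \mathbf Y=\big(\overline{v_i(f(x_j))}\big)_{i\le r_m,\ j\le N}.$$
The JetEDMD estimate $\widehat{\mathbf C}_{n,N}$ consists of the first $r_m$ columns of $\mathbf Y\mathbf X^\dagger$, where $\dagger$ is the Moore–Penrose inverse.

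The points $x_j$ are independent with law $\mu=\rho\,dx$. The density $\rho$ has compact support, and $\rho\ge\rho_0>0$ almost everywhere on some box $Q=\prod_{j=1}^d[a_j-s_j,a_j+s_j]$. Put
$$B=\max_{x\in\operatorname{supp}\mu}|x-p|,\qquad \tau=\max_j\frac{|p_j-a_j|}{s_j}.$$
The point $p$ need not lie in the support of $\mu$. We write $\|\cdot\|_F$ for the Frobenius norm and $\|\cdot\|$ for the operator norm.

### Previous results

The main theorem of Ishikawa, Hashimoto, Ikeda and Kawahara [1, Theorem 1.4] gives constants $b_m$ and $R$ such that, almost surely,
$$\lim_{N\to\infty}\|\widehat{\mathbf C}_{n,N}-\mathbf C^\star\|_F\le \|C_f|_{V_m}\|\,b_m n^m\frac{R^n}{\sqrt{n!}}.\tag{1}$$
Its explicit form [1, Theorem 6.13] states that, for $n\ge1$, almost surely
$$\limsup_{N\to\infty}\|\widehat{\mathbf C}_{n,N}-\mathbf C^\star\|_F\le\frac{C\,n^{m+d}}{\sqrt{(n+1)!}}\left(\frac{(2+2\tau)B}{\sigma}\right)^n.\tag{2}$$

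To my knowledge, the proof in [1] is the only published proof of these bounds. Ishikawa [2] obtains geometric rates for the wider class of locally analytic maps, using the Fourier–Borel transform and asymptotics for the smallest eigenvalues of Hankel matrices. He then deduces a theorem on truncated least-squares polynomials. Mauroy and Mezić [3] study a different estimator of the Taylor matrix of $C_f$.

### What is new

**Theorem 1.** *Let $\lambda>1$ satisfy $\lambda+\lambda^{-1}>2\tau$. There is a constant $K$, independent of $f$ and $n$, such that almost surely, for every $n\ge m$, the following limit exists and satisfies*
$$\lim_{N\to\infty}\|\widehat{\mathbf C}_{n,N}-\mathbf C^\star\|_F\le \frac{K\,\|C_f|_{V_m}\|}{\sqrt{(n+1)!}}\left(\frac{\lambda B}{\sigma}\right)^n.$$

The choice $\lambda=2+2\tau$ gives both (1) and (2), without the factors $n^m$ and $n^{m+d}$. A strictly smaller $\lambda$ is always allowed. If $p\in Q$, every $\lambda>1$ is allowed.

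The main contribution is the proof in §2. It shares three elementary ingredients with [1]: the law of large numbers, the restriction to a box, and the bound on the tail of the exponential series. It dispenses with the remaining parts of that argument:

| Used in [1] | Used here |
|---|---|
| Integral models of the two spaces, an isometry between them, and orthogonality computations (Propositions 6.1–6.6) | The power series of $e^{x\cdot y}$ |
| A matrix error bound and a comparison of inverse Gram matrices (Theorem 3.5, Corollary 3.7) | An orthogonal projection does not increase norms |
| Bounds for the coefficients of shifted Legendre polynomials, derived from two cited theorems on their zeros and leading coefficients (proof of Theorem 6.13) | Parseval's identity and Cauchy's formula |

The tools are classical. Reading EDMD row by row as least squares, with an $L^2(\mu)$ projection as its limit, is standard [4, 5]. The substitution $x=\cos\theta$ and the associated ellipses go back to Bernstein; see [6, Chapter 8]. That polynomial approximants of analytic functions converge beyond the set where they are fitted is the overconvergence principle of Bernstein and Walsh [7]. Demanet and Townsend [8] apply it to least-squares extrapolation in one variable.

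Section 3 covers the other formulations in [1]. Section 4 proves a finite-sample supplement, which is not needed for Theorem 1.

## 2. The proof

**Lemma 2.** *Let $\lambda$ be as in Theorem 1. For each multi-index $\beta$ there is a constant $K_\beta$ such that, for all $n$ and all polynomials $q$ of total degree at most $n$,*
$$|\partial^\beta q(p)|\le K_\beta\,\lambda^n\|q\|_{L^2(Q)}.$$

*Proof.* Translate and rescale each coordinate so that $Q=[-1,1]^d$ and $|p_j|\le\tau$. Put $h=\log\lambda$ and define, on $[0,2\pi]^d$,
$$G(\theta)=q(\cos\theta_1,\dots,\cos\theta_d)\prod_j\sin\theta_j,\qquad G_h(\theta)=G(\theta_1-ih,\dots,\theta_d-ih).$$
The function $G$ is a finite combination of exponentials $e^{i\gamma\cdot\theta}$ with $\gamma\in\mathbb Z^d$ and $\sum_j\gamma_j\le n+d$. Passing to $G_h$ multiplies each of them by $\lambda^{\sum_j\gamma_j}$. By Parseval's identity,
$$\|G_h\|_2\le\lambda^{n+d}\|G\|_2\le 2^{d/2}\lambda^{n+d}\|q\|_{L^2(Q)}.$$
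The second inequality uses $\sin^2\theta_j\le|\sin\theta_j|$ and the substitution $x_j=\cos\theta_j$.

The ellipse $t\mapsto\cos(t-ih)=\cosh h\cos t+i\sinh h\sin t$ winds once around each $p_j$, because $h>0$ and $\cosh h>\tau$. Cauchy's formula in each variable gives
$$\partial^\beta q(p)=\frac{\beta!}{(-2\pi i)^d}\int_{[0,2\pi]^d}\frac{G_h(\theta)\,d\theta}{\prod_j\big(\cos(\theta_j-ih)-p_j\big)^{\beta_j+1}}.$$
The denominator is bounded away from zero and does not depend on $q$ or $n$. The Cauchy–Schwarz inequality finishes the proof. ∎

*Proof of Theorem 1.* Constants implied by $\lesssim$ are independent of $f$ and $n$.

**Step 1: coordinates.** Using $(x-p)/\sigma$ as the variable, we may assume $p=0$ and $\sigma=1$. This replaces $B$ by $B/\sigma$ and leaves $\tau$ unchanged. Both kernels now have the form
$$k(x,y)=w(x)w(y)e^{x\cdot y}=\sum_\alpha v_\alpha(x)v_\alpha(y),\qquad v_\alpha(x)=w(x)\frac{x^\alpha}{\sqrt{\alpha!}},$$
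where $w(x)=e^{|b|^2/2-b\cdot x}$ or $w(x)=e^{-|x|^2/2}$.

A sum $g=\sum c_\alpha v_\alpha$ with $c\in\ell^2$ converges absolutely everywhere. It determines its coefficients through
$$c_\alpha=\partial^\alpha(g/w)(0)/\sqrt{\alpha!}.\tag{3}$$
With the norm $\|c\|_{\ell^2}$, these sums form a Hilbert space with reproducing kernel $k$, which is therefore $H$. Since $\partial_x^\alpha\big(k(x,\cdot)/w(x)\big)|_{x=0}=\sqrt{\alpha!}\,v_\alpha$, Leibniz's rule gives $V_n=\operatorname{span}\{v_\alpha:|\alpha|\le n\}$.

We use the orthonormal basis $(v_\alpha)$. Any other admissible choice conjugates $\widehat{\mathbf C}_{n,N}$ and $\mathbf C^\star$ by the same unitary matrix.

**Step 2: one row.** Fix $|\alpha|\le m$ and put $g=v_\alpha\circ f$. This is a real function with $\|g\|_H\le\|C_f|_{V_m}\|$. Row $\alpha$ of $\mathbf C^\star$ has entries $\langle C_f^*v_\beta,v_\alpha\rangle=\langle v_\beta,g\rangle$, which are the coefficients of $\pi_mg$.

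Row $\alpha$ of $\mathbf Y\mathbf X^\dagger$ lists the coefficients of a least-squares fit to $g$ from $V_n$ at $x_1,\dots,x_N$. Let $P_n$ be the orthogonal projection of $L^2(\mu)$ onto $V_n$. By the strong law of large numbers, the normal equations of the fit, divided by $N$, converge almost surely to those of $P_ng$. The latter are nonsingular, because a nonzero polynomial cannot vanish almost everywhere on $Q$.

Write
$$P_ng-\pi_ng=wq,\qquad \deg q\le n.$$
Then row $\alpha$ of $\widehat{\mathbf C}_{n,N}-\mathbf C^\star$ converges almost surely to the coefficient vector of $\pi_m(wq)$.

**Step 3: the estimate.** We have
$$\|\pi_m(wq)\|_H\ \lesssim\ \lambda^n\|q\|_{L^2(Q)}\ \lesssim\ \lambda^n\|wq\|_{L^2(\mu)}\ \le\ \lambda^n\|g-\pi_ng\|_{L^2(\mu)}.\tag{4}$$
The first inequality follows from (3) and Lemma 2 for $|\beta|\le m$. The second holds because $w^2\rho$ is bounded below by a positive constant almost everywhere on $Q$. The third holds because $wq=P_n(g-\pi_ng)$.

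For $|x|\le B$, the Cauchy–Schwarz inequality and the multinomial theorem give
$$|(g-\pi_ng)(x)|^2\le\|g\|_H^2\sum_{|\beta|>n}v_\beta(x)^2=\|g\|_H^2\,w(x)^2\sum_{j>n}\frac{|x|^{2j}}{j!}\lesssim\|g\|_H^2\,\frac{B^{2n}}{(n+1)!}.\tag{5}$$
Here the last sum is at most $e^{B^2}B^{2n+2}/(n+1)!$. Insert (5) into (4), square, and sum over the $r_m$ rows. ∎

## 3. The other formulations in [1]

This section makes the paper independent of the results of [1] and covers the variants stated there.

### 3.1. Invariance of $V_m$

This fact only serves to identify the matrix $(\langle v_\beta,C_fv_\alpha\rangle)_{|\alpha|,|\beta|\le m}$ as that of $C_f^*|_{V_m}$.

Use the coordinates of Step 1. The map $f$ is smooth, since $f_j=(v_{e_j}\circ f)/(v_0\circ f)$, where $e_j$ is the $j$th unit multi-index. By (3), $\ker\pi_m$ consists of the $g\in H$ with $g(x)=O(|x|^{m+1})$ as $x\to0$. Composition with $f$ preserves this vanishing condition because $f(0)=0$.

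Hence $\pi_mC_fg=\pi_mC_f\pi_mg$ on the dense domain of $C_f$. For $v\in V_m$, the functional $g\mapsto\langle C_fg,v\rangle$ therefore depends only on $\pi_mg$. So $v$ lies in the domain of $C_f^*$, and $C_f^*v\in V_m$.

### 3.2. Bases that are not orthonormal

In [1, Theorems 3.5 and 6.13] the basis need not be orthonormal. Let $v_j'=\sum_iS_{ij}v_i$ be any sequence whose first $r_n$ terms span $V_n$ for each $n$. Let $S_n$ be the leading $r_n\times r_n$ block of $S$. The Gram matrix is $\mathbf G_n=S_n^*S_n$, and the data matrices are $\mathbf X'=S_n^*\mathbf X$ and $\mathbf Y'=S_m^*\mathbf Y$.

Suppose that $\mathbf X$ has full row rank. By Step 2, this holds almost surely for all large $N$. The estimator of [1] then consists of the first $r_m$ columns of
$$\mathbf G_m^{-1}\mathbf Y'(\mathbf X')^\dagger\mathbf G_n=S_m^{-1}\mathbf Y\mathbf X^\dagger S_n.$$
Its error is
$$\mathbf D'=S_m^{-1}(\widehat{\mathbf C}_{n,N}-\mathbf C^\star)S_m.$$
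So Theorem 1 holds in this basis, with $K$ multiplied by $\|S_m\|\,\|S_m^{-1}\|$.

### 3.3. Generators

For a real vector field $F$, let $A_Fg=F\cdot\nabla g$, and suppose that $A_F$ maps $\bigcup_nV_n$ into $H$. The continuous-time estimator of [1] replaces the samples of $v_\alpha\circ f$ in $\mathbf Y$ by those of $A_Fv_\alpha$.

Steps 2 and 3 use only that $g$ is a real function in $H$. Taking $g=A_Fv_\alpha$ proves Theorem 1 with $A_F$ in place of $C_f$. This contains [1, Theorem 6.15].

### 3.4. The deterministic bound for general kernels

We did not need [1, Theorem 3.5], but it follows from the same observation that least squares reproduces $\pi_ng$. It states that, for a general kernel and $\mathbf X$ of full row rank,
$$\|\mathbf D'\|_F\le\|C_f|_{V_m}\|\,\|\mathbf G_m^{-1/2}\|\,\|\mathbf E\|^{1/2}\Big(\frac1N\sum_j\|k_{x_j}-\pi_nk_{x_j}\|_H^2\Big)^{1/2}.$$
Here $k_x$ represents evaluation at $x$, and $\mathbf E$ is the leading $r_m\times r_m$ block of $N\mathbf G_n(\mathbf X'\mathbf X'^*)^{-1}\mathbf G_n$.

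To prove it, put $\mathbf Z_{ij}=\langle k_{x_j}-\pi_nk_{x_j},C_fv_i\rangle$ for $i\le r_m$ and $j\le N$. Then
$$\mathbf Y=\mathbf Z+(\langle v_l,C_fv_i\rangle)_{i\le r_m,\,l\le r_n}\,\mathbf X.$$
Hence $\mathbf D'=S_m^{-1}\mathbf Z\mathbf W$, where $\mathbf W$ consists of the first $r_m$ columns of $\mathbf X^\dagger S_n$. We have $\|S_m^{-1}\|=\|\mathbf G_m^{-1/2}\|$ and $\mathbf E=N\mathbf W^*\mathbf W$. Finally, column $j$ of $\mathbf Z$ has norm at most $\|C_f|_{V_m}\|\,\|k_{x_j}-\pi_nk_{x_j}\|_H$. The bound follows.

### 3.5. The eigendecomposition

The other theorem announced in the introduction of [1], Theorem 1.5, is independent of the convergence theorem. We record its proof for completeness and claim no novelty for it.

Let $H$ be an RKHS with a smooth kernel, on which the derivative functionals at $p$ are linearly independent. Let $f$ be smooth, with $f(p)=p$ and $C_f$ densely defined. Let $\kappa_1,\dots,\kappa_d$ be the eigenvalues of $df_p$, and suppose that the products $\kappa^\alpha$ are distinct. Give $\Phi=\bigcup_nV_n$ the inductive limit topology, and define $C_f^\times u=u\circ C_f^*$ on its conjugate-linear dual $\Phi'$. The theorem asserts that there are $\varphi_\alpha\in\Phi$ and $u_\alpha\in\Phi'$ with
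$$u_\alpha(\varphi_\beta)=\delta_{\alpha\beta},\qquad C_f^\times u_\alpha=\kappa^\alpha u_\alpha,\qquad C_f^\times u=\sum_\alpha\kappa^\alpha u(\varphi_\alpha)\,u_\alpha\quad(u\in\Phi').$$

Take complex linear coordinates $y$ at $p$ that diagonalize $df_p$. Let $\psi_\alpha\in V_{|\alpha|}$ represent the functional giving the Taylor coefficient of $y^\alpha$. These vectors form a basis of $\Phi$. By the chain rule, $C_f^*\psi_\alpha\in\overline{\kappa^\alpha}\psi_\alpha+V_{|\alpha|-1}$, where $V_{-1}=\{0\}$.

So $C_f^*$ is triangular with distinct diagonal entries, and it has a basis of eigenvectors $\varphi_\alpha\in\psi_\alpha+V_{|\alpha|-1}$. Let $u_\alpha$ be the conjugated coordinate functionals of this basis. The identities are verified by evaluating on each $\varphi_\beta$. The series converges in $\Phi'$ because it is a finite sum on each $V_n$, hence on each bounded subset of $\Phi$.

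## 4. Supplement: linearly many samples suffice

JetEDMD as defined in [1] requires $N\ge r_n$, and the number of samples it needs is left there as a question for future work. The finite-sample condition in [2, §1 and Corollary 4.10], stated in the more general setting of that paper, grows exponentially with $n$. In the setting of §1, a constant multiple of $r_n=\binom{n+d}{d}$ is enough.

**Theorem 3.** *Let $\lambda$ be as in Theorem 1. There are constants $A,c,K'>0$, independent of $f$, $n$ and $N$, with the following property. If $n\ge m$ and $N\ge Ar_n$, then with probability at least $1-e^{-cN}$,*
$$\|\widehat{\mathbf C}_{n,N}-\mathbf C^\star\|_F\le \frac{K'\,\|C_f|_{V_m}\|}{\sqrt{(n+1)!}}\left(\frac{\lambda B}{\sigma}\right)^n.$$

Let $\mu_N$ be the empirical measure of $x_1,\dots,x_N$. Only the middle inequality of (4) needs a new argument when $\mu$ is replaced by $\mu_N$. For this we quote two classical results.

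**Vapnik–Chervonenkis inequality** [9, Chapters 12–13]. Let $\mathcal G$ be a real vector space of continuous functions, of dimension at most $D$. Let $N>2D$ and $\varepsilon>0$. With probability at least $1-8(eN/D)^De^{-N\varepsilon^2/32}$,
$$|\mu\{\phi>0\}-\mu_N\{\phi>0\}|\le\varepsilon\qquad\text{for all }\phi\in\mathcal G.$$

**Brudnyi–Ganzburg inequality** [10]. Let $0<\eta<1$, and let $E\subset Q$ be measurable with $|Q\setminus E|\le\eta|Q|$. Every real polynomial $q$ of degree at most $n$ satisfies
$$\sup_Q|q|\le T_n(\xi)\sup_E|q|,\qquad \xi=\frac{1+\eta^{1/d}}{1-\eta^{1/d}}.$$
Here $T_n$ is the Chebyshev polynomial, so $T_n(\xi)\le(\xi+\sqrt{\xi^2-1})^n$.

*Proof of Theorem 3.* Use the coordinates of Step 1. Choose $\lambda_0\in(1,\lambda)$ with $\lambda_0+\lambda_0^{-1}>2\tau$. Choose $\eta$ so small that $\xi+\sqrt{\xi^2-1}\le\lambda/\lambda_0$, and put $\varepsilon=\eta\rho_0|Q|/3$.

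Apply the Vapnik–Chervonenkis inequality to the real span of $1$ and the $v_\beta$ with $|\beta|\le n$, taking $D=r_n+1$. Since $N/D\ge A/2$, the failure probability is at most $e^{-N\varepsilon^2/64}$ when $A$ is large enough in terms of $\varepsilon$. We work on the event where the inequality holds.

Let $q$ be any real polynomial of degree at most $n$, and put $t=\varepsilon^{-1/2}\|wq\|_{L^2(\mu_N)}$. By Markov's inequality, $\mu_N\{|wq|>t\}\le\varepsilon$; this also holds when $t=0$. The set $\{|wq|>t\}$ is the disjoint union of the two sets $\{\pm wq-t>0\}$, so its $\mu$-measure is at most $3\varepsilon$. Its intersection with $Q$ therefore has Lebesgue measure at most $\eta|Q|$.

On the rest of $Q$ we have $|q|\le t/\min_Qw$. The Brudnyi–Ganzburg inequality gives
$$\|q\|_{L^2(Q)}\lesssim(\lambda/\lambda_0)^n\|wq\|_{L^2(\mu_N)},\tag{6}$$
with a constant independent of $q$, $n$ and $N$. In particular, least-squares fits from $V_n$ are unique.

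Now let $g=v_\alpha\circ f$ with $|\alpha|\le m$. Let $\widehat g\in V_n$ be its least-squares fit, and write $\widehat g-\pi_ng=wq$. Then $wq$ is the $L^2(\mu_N)$ projection of $g-\pi_ng$ onto $V_n$. By Lemma 2 for $\lambda_0$, followed by (6), row $\alpha$ of the error has norm
$$\|\pi_m(wq)\|_H\lesssim\lambda_0^n\|q\|_{L^2(Q)}\lesssim\lambda^n\|wq\|_{L^2(\mu_N)}\le\lambda^n\|g-\pi_ng\|_{L^2(\mu_N)}.$$
Almost surely all samples satisfy $|x_j|\le B$. Apply (5) and sum over the rows. ∎

By the Borel–Cantelli lemma, with $N=\lceil Ar_n\rceil$ the bound holds almost surely for all large $n$. So the iterated limit in [1], first $N\to\infty$ and then $n\to\infty$, can be replaced by a single limit at the same rate.
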